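\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\cG{\mathcal{G}}
\def\bZ{\mathbb{Z}}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\la{\lambda}
\def\om{\omega}
\def\Om{\Omega}
\def\MG{\mathcal{MG}}
\def\dT{\partial\mathcal{T}}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\ord}{ord}
\newcommand{\single}{\;\overset{a}{\rule[.5ex]{1.8em}{.4pt}}\;}
\newcommand{\double}{\;{=\!=\!=}\;}

\title{The Schreier graphs of the Grigorchuk group\\ and the $2$-adic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of two theorems of Vorobets.  They
describe the closure of the set of marked Schreier graphs of the Grigorchuk
group acting on the boundary of the binary tree, and the dynamics of the
group on that closure.  We write the closure down explicitly in a $2$-adic
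coordinate and read both theorems off the $2$-adic valuation.
\end{abstract}

\section{Introduction}\label{intro}

The subject of this paper is the action of the Grigorchuk group $\cG$ on its
own marked Schreier graphs.  Our aim is to obtain the results of Vorobets
\cite{V2} about this action directly from the formulas that define the
generators.

When a finitely generated group acts on a space, the orbit of every point
becomes a labeled graph with a marked vertex.  Such graphs form a topological
space, on which the group acts by moving the mark.  The question of how
faithfully the new action reflects the original one goes back to Vershik
\cite{Ve} and Grigorchuk \cite{G2}.

The group $\cG$, constructed in \cite{G1}, is generated by a set
$S=\{a,b,c,d\}$ of four involutions of the boundary $\dT$ of the binary
rooted tree.  The linear shape of its Schreier graphs was found by Bartholdi
and Grigorchuk \cite{BG}.  Vorobets \cite{V2} determined all limits of these
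graphs.  His proof passes to the space of subgroups, uses self-replication to
separate stabilizers, computes the neighborhood stabilizers, and quotes a
criterion for unique ergodicity.  Nagnibeda and P\'erez \cite{NP} extended the
description of the limits to spinal groups, using a recursive construction of
the finite Schreier graphs and the branch property.  Matte Bon \cite{M} and
Grigorchuk, Lenz, and Nagnibeda \cite{GLN} related the graphs to the
substitution subshift of \cite{V1}.  A symbolic construction of the resulting
factor maps was given by Grigorchuk and Salo \cite{GS}.

Here are the two theorems of \cite{V2} that we prove.  Let
$F:\dT\to\Sch(\cG,S)$ send each point to its marked Schreier graph, and let
$\xi_0=111\dots$.

\begin{theorem}\label{main1}
The mapping $F$ has the following properties.
\begin{itemize}
\item[(i)]
It is one-to-one.
\item[(ii)]
It is Borel measurable, and its points of discontinuity are exactly the
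points of the countable orbit of $\xi_0$.
\item[(iii)]
The isolated points of $\overline{F(\dT)}$ are exactly the markings of the
graph $F(\xi_0)$ at its various vertices.
\item[(iv)]
The set $\overline{F(\dT)}\setminus F(\dT)$ is countable.  It consists of all
markings of three graphs $\De_0,\De_1,\De_2$.
\item[(v)]
For some graph $\De$ and every $i$ there are two-to-one quotient maps of
unmarked graphs $\De\to\De_i\to F(\xi_0)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{main2}
Let $\Om$ be obtained from $\overline{F(\dT)}$ by removing the isolated
points.
\begin{itemize}
\item[(i)]
The set $\Om$ is closed and $\cG$-invariant, and the action on it is minimal.
\item[(ii)]
There is a continuous equivariant map of $\Om$ onto $\dT$ under which each
point of the orbit of $\xi_0$ has three preimages and any other point has one.
\item[(iii)]
Exactly one $\cG$-invariant Borel probability measure $\nu$ on $\Sch(\cG,S)$
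is supported on $\Om$.
\item[(iv)]
The actions of $\cG$ on $(\Om,\nu)$ and on $(\dT,\mu)$, where $\mu$ is the
uniform measure, are isomorphic.
\end{itemize}
\end{theorem}

As usual, the isomorphism in the last statement is modulo null sets.

Our proof exhibits the whole of $\overline{F(\dT)}$, isolated points included,
as a compact set $Y$ defined by one formula.  The two substantial facts are
that $Y$ embeds in the space of graphs and that its non-isolated points are
approximated by every orbit.  Each follows in a few lines from the rule for
the $2$-adic valuation of a sum.  We need no subgroup structure of $\cG$, no
recursion for finite graphs, and no theory of substitutions, and we quote no
results from the literature.

The coordinates we use are known.  The Gray code was applied to these graphs
in \cite[Section 10.3]{BGS} and \cite{M}.  The view of $\cG$ as a fragmented
dihedral group is due to Nekrashevych \cite{N1}.  The $2$-adic form of the
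action and the coding of two-ended orbits by valuations appear in the work of
Zhang \cite{Z}.  Thus we claim no novelty for Lemma \ref{gray} or for the case
$z\notin\bZ$ of Lemma \ref{graphs}.  Linear graphs are built from sequences in
\cite{M,GLN,N2}.  The set $Y$ is a variant of the standard model of a Toeplitz
flow over an odometer (see \cite{D}), with an extra letter that accounts for
the one-ended graphs.  Our contribution is the short derivation of both
theorems from this model.

Section \ref{graph} fixes the terminology for graphs.  In Section \ref{grig}
we put the action of $\cG$ in $2$-adic form and define the graphs $\De$ and
$\De_i$.  In Section \ref{seq} we study the set $Y$ and prove Theorems
\ref{main1} and \ref{main2}.

\section{Marked Schreier graphs}\label{graph}

By a \emph{graph} we mean a set of vertices with four involutions, denoted by
the letters of $S$.  For every vertex $x$ and every $s\in S$ there is an edge
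labeled $s$ from $x$ to $s(x)$, which is a loop if $s(x)=x$.  A
\emph{morphism} of graphs is a map of the vertex sets commuting with the four
involutions.  It is a \emph{quotient map} if it is onto and an
\emph{isomorphism} if it is bijective.  A \emph{marked graph} has a
distinguished vertex, which isomorphisms must respect.

Let $\MG$ be the set of isomorphism classes of connected marked graphs.  It is
a metric space in which two distinct graphs are at distance $2^{-r}$, where
$r$ is the least radius for which the balls about the marked vertices are not
isomorphic as marked labeled graphs.

Any set on which $\cG$ acts is a graph.  The \emph{marked Schreier graph} of a
point $x$ of this set is the orbit of $x$, marked at $x$.  All such graphs
form the subset $\Sch(\cG,S)$ of $\MG$, which consists of the graphs whose
involutions satisfy the relations of $\cG$.  This subset is closed, because
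the failure of a relation is visible in a finite ball.  An element $g\in\cG$
acts on $\Sch(\cG,S)$ by moving the mark from $x$ to $g(x)$.  The action is
continuous, because for $s\in S$ the ball of radius $r$ about $s(x)$ lies in
the ball of radius $r+1$ about $x$.  By definition, the mapping $F$ is
equivariant.

\section{The Grigorchuk group}\label{grig}

The boundary $\dT$ is the space of infinite words over $\{0,1\}$ with the
product topology.  The words with a given beginning of length $k$ form a
\emph{cylinder of level} $k$, and its measure $\mu$ is $2^{-k}$.  The
generators of $\cG$ are defined by the rules
\[
\begin{array}{llll}
a(0\xi)=1\xi,\quad & b(0\xi)=0a(\xi),\quad & c(0\xi)=0a(\xi),\quad &
d(0\xi)=0\xi,\\
a(1\xi)=0\xi, & b(1\xi)=1c(\xi), & c(1\xi)=1d(\xi), & d(1\xi)=1b(\xi).
\end{array}
\]
They permute the cylinders of each level.  The generator $a$ flips the first
letter of a word, while $b$, $c$, and $d$ fix $\xi_0$.  Let
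$t_0,t_1,t_2,\dots$ be the periodic sequence $d,c,b,d,c,b,\dots$.  By
induction on $k$, a word beginning with $1^k0$ is fixed by $t_k$, and the
other two of $b,c,d$ flip its letter in position $k+2$ and nothing else.

Let $\bZ_2$ be the ring of $2$-adic integers.  For $z\ne0$ let $\ord z$ be the
largest $k$ such that $2^k$ divides $z$.  Then
\begin{equation}\label{ord}
\ord(z+w)=\ord z\quad\text{whenever}\quad\ord z<\ord w.
\end{equation}
Put $A=\{b,c,d,*\}$ and define $\la:\bZ_2\to A$ by
\[
\la(z)=t_{\ord z}\quad(z\ne0),\qquad \la(0)=*.
\]
The function $\la$ is even, and by \eqref{ord} it is locally constant away
from $0$.

\begin{lemma}\label{gray}
There is a homeomorphism $\bZ_2\to\dT$ that takes $0$ to $\xi_0$, takes
residue classes modulo $2^k$ to cylinders of level $k$, and turns the
generators into
\[
a(z)=-1-z,\qquad
s(z)=\begin{cases}
z&\text{if }\la(z)\in\{s,*\},\\
-z&\text{otherwise}
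\end{cases}
\qquad(s=b,c,d).
\]
\end{lemma}

\begin{proof}
Write $z=z_1+2z_2+4z_3+\cdots$ with digits $z_i\in\{0,1\}$, and set $z_0=0$.
Assign to $z$ the word whose $i$th letter is $1$ if $z_i=z_{i-1}$ and $0$
otherwise (the Gray code).  The first $k$ digits and the first $k$ letters
determine each other, so this is a homeomorphism matching residue classes with
cylinders.  It takes $0$ to $\xi_0$, and $\ord z=k$ means that the word begins
with $1^k0$.  Passing from $z$ to $-1-z$ flips all digits $z_i$ with $i\ge1$,
hence only the first letter.  If $\ord z=k$, passing from $z$ to $-z$ flips
the digits with $i\ge k+2$, hence only the letter in position $k+2$.
\end{proof}

From now on we identify $\dT$ with $\bZ_2$.  Every $z$ is sent to $-z$ by one
of $b,c,d$ and to $-1-z$ by $a$.  Hence the orbit of $z$ is $\pm z+\bZ$.  In
particular, \emph{every orbit is dense, and the orbit of $\xi_0$ is $\bZ$}.
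It follows that $\cG$ permutes the residue classes modulo $2^k$ transitively.
An invariant probability measure must give each of them mass $2^{-k}$, so
\emph{$\mu$ is the unique invariant Borel probability measure on $\dT$}.

Next we define the graphs named in Theorem \ref{main1}.  Let $K=\{1,b,c,d\}$
be the Klein four-group.  For a subgroup $H$ of $K$, let $\De_H$ be the graph
with vertex set $\bZ\times K/H$ and involutions
\[
s(z,\kappa)=\begin{cases}
(0,s\kappa)&\text{if }z=0\text{ and }s\ne a,\\
(s(z),\kappa)&\text{otherwise.}
\end{cases}
\]
Thus $\De_K$ is $F(\xi_0)$ without the mark.  For $t\in\{b,c,d\}$ the graph
$\De_{\langle t\rangle}$ consists of two copies of $\De_K$, altered so that
the two generators other than $a$ and $t$ interchange the two copies of $0$.
Interchanging the two copies of $\De_K$ is an automorphism of this graph.  As
in \cite{V2}, we let $\De_0$, $\De_1$, $\De_2$ be the graphs
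$\De_{\langle t\rangle}$ for $t=b,d,c$, respectively.  We also let
$\De=\De_{\{1\}}$.

\section{Space of sequences}\label{seq}

Our model for the closure of $F(\dT)$ is the set
\[
Y=\bigl\{(z,\om)\in\bZ_2\times A^{\bZ}\bigm|
\om_n=\la(z+n)\text{ whenever }z+n\ne0\bigr\}.
\]
Since $\la$ is locally constant away from $0$, the complement of $Y$ is open
in the product topology.  Hence $Y$ is compact.  Let $\pi:Y\to\bZ_2$ be the
projection.  Over every $z$ lies the point
\[
\hat z=\bigl(z,(\la(z+n))_{n\in\bZ}\bigr).
\]
If $z\notin\bZ$, this is the only point over $z$.  If $z\in\bZ$, the letter
with index $-z$ is unrestricted, and we call this index the \emph{hole}.  In
that case there are four points over $z$, and $\hat z$ is the one with $*$ in
the hole.  The letter $*$ never occurs outside the hole.

To a point $y=(z,\om)$ of $Y$ we attach a graph $\Ga(y)$ with two vertices
$n^-$ and $n^+$ for each $n\in\bZ$.  The involution $a$ interchanges $n^+$ and
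$(n+1)^-$.  An involution $s\in\{b,c,d\}$ fixes $n^-$ and $n^+$ if
$\om_n\in\{s,*\}$, and interchanges them otherwise.  Apart from loops, the
graph looks like this:
\[
\cdots\single 0^-\double 0^+\single 1^-\double 1^+\single
2^-\double 2^+\single\cdots
\]
Each of $n^-$ and $n^+$ carries one loop, labeled $\om_n$, unless $\om_n=*$.
In that case each carries three loops and the line is broken between them.
Let $L(y)\in\MG$ be the connected component of $0^+$ in $\Ga(y)$, marked at
$0^+$.

\begin{lemma}\label{graphs}
For every $z\in\bZ_2$ we have $L(\hat z)=F(z)$.  If $z\in\bZ$ and $y=(z,\om)$
has a letter $t\ne*$ in the hole, then $L(y)$ is the graph
$\De_{\langle t\rangle}$ marked at either copy of $z$.
\end{lemma}

\begin{proof}
For any $y=(z,\om)\in Y$, the formula $p(n^\pm)=\pm(z+n)$ defines a map of
$\Ga(y)$ onto the orbit of $z$, with $p(0^+)=z$.  It is a morphism by Lemma
\ref{gray}.  Indeed, $a(z+n)=-(z+n+1)$; if $z+n\ne0$, then
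$\la(\pm(z+n))=\om_n$; and if $z+n=0$, then both $n^-$ and $n^+$ go to the
point $0$, which is fixed by $b,c,d$.

If $z\notin\bZ$, then $2z\notin\bZ$, because odd integers are not divisible by
$2$ in $\bZ_2$.  Hence $p$ is injective and $L(y)=F(z)$.

If $z\in\bZ$, let $h=-z$ and cut the line between $h^-$ and $h^+$.  Read from
the cut, the vertices of either half are sent by $p$ to $0,-1,1,-2,2,\dots$,
that is, bijectively onto $\bZ$.  When $\om_h=*$, no edge joins the halves.
Then $p$ is an isomorphism of each half with $\De_K$, so $L(y)=F(z)$.  When
$\om_h=t\ne*$, the only change is that the two generators other than $a$ and
$t$ interchange $h^-$ and $h^+$.  This gives $\De_{\langle t\rangle}$, marked
at a copy of $p(0^+)=z$.
\end{proof}

\begin{lemma}\label{embed}
The mapping $L:Y\to\MG$ is a homeomorphism onto its image.
\end{lemma}

\begin{proof}
The ball of radius $r$ about $0^+$ depends only on the letters $\om_n$ with
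$|n|\le r$, so $L$ is continuous.  As $Y$ is compact, it remains to prove that
$L$ is injective.

Suppose that $L(z,\om)=L(z',\om')$.  Disregarding loops and multiplicities of
edges, each of these graphs is a line or a half-line.  An isomorphism between
them takes $0^+$ to $0^+$ and takes its neighbor $a(0^+)=1^-$ to $1^-$, so it
preserves the names of all vertices.  Let $I$ be the set of all $n$ such that
$n^-$ or $n^+$ is a vertex of $L(z,\om)$.  Comparing loops, we get
$\om_n=\om'_n$ for all $n\in I$.  The set $I$ is either $\bZ$ or a half-line,
and it contains the hole of $(z,\om)$ if there is one.

Assume that $z\ne z'$, and let $k=\ord(z'-z)$.  Since $I$ meets every residue
class modulo $2^{k+2}$, there is $n\in I$ with $\ord(z+n)=k+1$.  Then
$\ord(z'+n)=k$ by \eqref{ord}.  Hence $\om_n=t_{k+1}\ne t_k=\om'_n$, a
contradiction.  Thus $z=z'$.  Now $\om$ and $\om'$ agree outside the hole by
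the definition of $Y$, and they agree in the hole because it lies in $I$.
\end{proof}

\begin{lemma}\label{approx}
The points $\hat z$ with $z\in\bZ$ are isolated in $Y$.  Every neighborhood of
any other point of $Y$ contains $\pi^{-1}(U)$ for some nonempty open set
$U\subset\bZ_2$.
\end{lemma}

\begin{proof}
For $z\in\bZ$, the point $\hat z$ is singled out in $Y$ by the open condition
$\om_{-z}=*$.

Let $(z,\om)$ be any other point, so that $*$ does not occur in $\om$.  Given
$N\ge1$, choose $k\ge N$ that exceeds $\ord(z+n)$ for all $|n|\le N$ with
$z+n\ne0$.  If $z\in\bZ$, choose $k$ so that in addition $t_k=\om_{-z}$.  The
set $U=\{z'\mid\ord(z'-z)=k\}$ is nonempty and open.  Let
$(z',\om')\in\pi^{-1}(U)$ and $|n|\le N$.  If $z+n\ne0$, then
$\ord(z'+n)=\ord(z+n)$ by \eqref{ord}.  If $z+n=0$, then $\ord(z'+n)=k$.  In
both cases $z'+n\ne0$ and $\om'_n=\la(z'+n)=\om_n$.  Also $z'\equiv z$ modulo
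$2^N$.  Hence $\pi^{-1}(U)$ lies in any given neighborhood of $(z,\om)$ once
$N$ is large enough.
\end{proof}

We can now deduce the two theorems.  By Lemma \ref{embed} we may identify $Y$
with its image in $\MG$.  Then Lemma \ref{graphs} says that $F(z)=\hat z$.

\begin{proof}[Proof of Theorem \ref{main1}]
Statement (i) holds because $\pi(F(z))=z$.

By Lemma \ref{approx}, every nonempty open subset of $Y$ contains a point
$\hat z$.  Since $Y$ is compact, it is the closure of $F(\dT)$.  In
particular, $Y$ lies in the closed set $\Sch(\cG,S)$.  Nonempty open subsets
of $\bZ_2$ are infinite, so the same lemma shows that the isolated points of
$Y$ are exactly the graphs $F(z)$ with $z\in\bZ$.  As $\bZ$ is the orbit of
$\xi_0$, this is (iii).

The coordinate $z\mapsto\la(z+n)$ of $F$ is continuous except at the single
point $-n$.  Hence $F$ is Borel measurable, and it is continuous at every
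$z\notin\bZ$.  For $z\in\bZ$, the set $\{F(z)\}$ is open in $Y$ while its
preimage $\{z\}$ is not a neighborhood of $z$.  This proves (ii).

The set $Y\setminus F(\dT)$ consists of the points with $z\in\bZ$ and one of
the letters $b,c,d$ in the hole.  It is countable, and by Lemma \ref{graphs}
it is the set of all markings of $\De_0,\De_1,\De_2$.  This proves (iv).

Finally, the projections $K\to K/\langle t\rangle\to K/K$ induce two-to-one
quotient maps $\De\to\De_{\langle t\rangle}\to\De_K$, which gives (v).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The group acts by homeomorphisms and preserves $F(\dT)$.  Therefore it
preserves the closure $Y$ and the closed set $\Om$ of non-isolated points of
$Y$.  The identity $\pi(gy)=g\pi(y)$ holds on the dense set $F(\dT)$, hence on
all of $Y$.  The set $\Om$ consists of the points in which $*$ does not occur.
So it has three points over each $z\in\bZ$ and one point over any other $z$.
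Thus the restriction of $\pi$ to $\Om$ is the map required in (ii).

The orbit of any $y\in\Om$ projects onto the orbit of $\pi(y)$, which is dense
in $\bZ_2$.  Hence it meets $\pi^{-1}(U)$ for every nonempty open $U$.  By
Lemma \ref{approx} it is dense in $\Om$, which proves (i).

The set $R=\bZ_2\setminus\bZ$ is invariant and $\mu(R)=1$.  The maps $F$ and
$\pi$ are mutually inverse equivariant homeomorphisms between $R$ and the
Borel set $\pi^{-1}(R)\subset\Om$.  Hence $\nu=F_*\mu$ is an invariant
probability measure on $\Om$ for which (iv) holds.  Its support is all of
$\Om$ by (i).  If $\nu'$ is any invariant Borel probability measure on $\Om$,
then $\pi_*\nu'$ is invariant and so equals $\mu$.  Thus $\nu'$ is
concentrated on $\pi^{-1}(R)$, where $F\circ\pi$ is the identity.  It follows
that $\nu'=F_*\pi_*\nu'=F_*\mu=\nu$, which proves (iii).
\end{proof}

We end with two remarks, which the proofs above do not use.  First, null sets
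have to be discarded in Theorem \ref{main2}(iv).  The generators $b,c,d$ fix
all three points of $\Om$ over $0$ but have only one common fixed point in
$\dT$.  So there is no equivariant bijection between the whole spaces.

Second, $\De$ is the same graph as in \cite{V2}, namely the coset graph of the
subgroup of all $g\in\cG$ that fix a neighborhood of $\xi_0$ pointwise.
Indeed, $\De$ is connected and the quotient maps embed it in
$\De_0\times\De_1\times\De_2$, so $\cG$ acts transitively on its vertices.  An
element $g$ fixes the vertex $(0,1)$ if and only if $\pi^{-1}(0)$ lies in the
open and closed set $W\subset Y$ of graphs whose marked vertex is fixed by
$g$.  By compactness, this means that $\pi^{-1}(U)\subset W$ for some open set
$U\ni0$.  Since $F(U)$ is dense in $\pi^{-1}(U)$, the last inclusion holds if
and only if $g$ fixes every point of $U$.

\end{document}
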